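\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\prog}{\mathrm{prog}}

\begin{document}

\title{Speedup Bounds below $2-1/m$ for Recurrent Real-Time Tasks in the Sporadic DAG Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the sporadic DAG model, each task repeatedly releases a set of precedence-constrained jobs with a common deadline. Bonifaci, Marchetti-Spaccamela, Stiller and Wiese showed that EDF schedules every task system that is feasible on $m$ processors if the processors are $2-1/m$ times faster. This is tight for EDF and, to our knowledge, no scheduler was known to do better.

We show that there is an absolute constant $c>0$ such that, for every $m\ge2$, every feasible sporadic DAG task system with arbitrary deadlines can be scheduled online at speed $2-1/m-c$. In particular, the speed that is needed does not tend to $2$ as $m$ grows. For arbitrary collections of dag-jobs, with no task system known in advance, we obtain speed $2-(1+c_1)/m$ for an absolute constant $c_1>0$.
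\end{abstract}

\section{Introduction}

The sporadic DAG model \cite{BBMSW} describes recurrent real-time workloads that have internal parallelism. A task is a directed acyclic graph (DAG) of sequential jobs, together with a relative deadline and a minimum separation between releases. A scheduler learns of a release only when it happens, so it may fail on a workload that a scheduler with knowledge of the future could handle. The usual measure of this handicap is the \emph{speedup bound}: the processor speed at which the scheduler meets all deadlines of every system that is feasible at unit speed.

\paragraph{Previous results.}
Phillips et al.~\cite{PSTW} proved that Earliest Deadline First (EDF) has speedup bound exactly $2-1/m$ for independent jobs. Bonifaci et al.~\cite{BMSW} extended the upper bound to all collections of dag-jobs, and hence to sporadic DAG task systems. It was later extended to DAGs with conditional branches \cite{TOPC}. We know of no better bound for any scheduler of DAG tasks. Federated scheduling, the main alternative, has no constant speedup bound when deadlines may be shorter than periods \cite{Chen}.

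Without precedence constraints, Lam and To \cite{LT} obtained speed $2-2/(m+1)$, and Anand, Garg and Megow \cite{AGM} obtained speed $e/(e-1)$. With precedence constraints there is a computational obstacle at $2$: it is NP-hard to approximate the preemptive makespan of one DAG within a constant below $2$ (Jansen and Ohnesorge \cite{JO}, after conditional results in \cite{Sve,BN}). This leaves open whether ignorance of future releases also forces a factor of $2$.

\paragraph{This paper.}
We show that for sporadic DAG task systems it does not: speed $2-1/m-c$ suffices for all $m\ge2$ (Corollary~\ref{cor:main}). For arbitrary collections of dag-jobs we improve the bound of \cite{BMSW} to $2-(1+c_1)/m$, again for all $m\ge2$ (Theorem~\ref{thm:coll}). Our schedulers start from a feasible schedule of each DAG taken alone. For a task system this can be computed offline, and we make no claim about running time. The constants are extremely small. We do not determine the optimal speed, nor whether a constant below $2$ is possible for arbitrary collections.

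Several ingredients are classical. We order work by latest finishing times, as in least-laxity and level scheduling \cite{MC}. We follow a chain backwards as Graham does \cite{Gra}, and compare amounts of completed work as in \cite{PSTW,BMSW}. The idea of not always using the whole platform appears in \cite{LT,AGM}, and temporary promotions are familiar from dual-priority scheduling \cite{DW}.

Section~\ref{sec:defs} gives the model. Section~\ref{sec:basic} describes a basic scheduler and shows that it can fail only if a nearly critical path stays behind schedule for a long time. Section~\ref{sec:gap} excludes such paths for arbitrary collections, and Section~\ref{sec:spor} does so at a lower speed for task systems.

\section{Model and definitions}\label{sec:defs}

There are $m\ge2$ identical processors, and preemption and migration are allowed.
\begin{itemize}
\item A \emph{dag-job} is a DAG of sequential jobs with integer processing times, an integer release time and an integer relative deadline $D$. Its \emph{lifetime} is the interval from its release to its deadline. An online scheduler learns all these data at the release time.
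\item A \emph{collection} is a set of dag-jobs, finitely many of which are released by any given time. These are the normal collections of \cite{BMSW}. A collection is \emph{feasible} if some schedule on $m$ unit-speed processors meets all deadlines.
\item A \emph{task} $(G_i,D_i,T_i)$ releases dag-jobs with DAG $G_i$ and relative deadline $D_i$, at least $T_i$ time units apart. No relation between the positive integers $D_i$ and $T_i$ is assumed. A \emph{task system} is a finite set of tasks. It is feasible if every collection that it can generate is feasible.
\end{itemize}
By \emph{work} we mean processing time divided by $m$. Thus $m$ processors of speed $s$ do work at rate at most $s$, which we call the \emph{capacity}. The \emph{density} of a dag-job is its work divided by $D$. The \emph{utilization} of a task is the work of one of its dag-jobs divided by $T_i$. We write $|I|$ for the length of an interval $I$.

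\paragraph{Parameters.}
We fix the absolute constants
\[
\eps=10^{-4},\quad C=2000,\quad N=4C,\quad \Gamma=N^{2N+4},
\]
\[
\nu=\frac{\eps}{100C},\quad \xi=\frac1{400C},\quad \eta=\frac{\eps\xi}4 .
\]
The speed is $s=1+\alpha-\delta$, where $\delta>0$ and $\alpha\in\{1-1/m,\,1\}$. Each dag-job is given a \emph{base value} $\mu$ with $\delta\le\mu\le10^{-6}/\Gamma$, and we put $H=\Gamma\mu D$. The values of $\alpha,\delta,\mu$ are chosen in Sections~\ref{sec:gap} and~\ref{sec:spor}.

\section{Analysis of a basic scheduler for a collection of jobs}\label{sec:basic}

Fix a feasible collection and a feasible unit-speed schedule $O$ for it. The scheduler does not know $O$.

\paragraph{Windows.}
Consider one dag-job, and measure time from its release. Choose a feasible unit-speed schedule of this dag-job alone. We may take its switching times to be rational: once the order of completions is fixed, the amounts processed between completions form a rational polyhedron, and McNaughton's rule \cite{McN} realizes them. So we can cut every job into a chain of \emph{atoms} of a common length $\omega\le\min(1,\mu^2D)$, such that atom $x$ runs in a slot $[f(x),f(x)+\omega]$ with $f(x)$ a multiple of $\omega$.

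Let $e(x)$ be the length of a longest chain preceding $x$. Let $l(x)$ be $D$ minus the length of a longest chain following $x$. The \emph{slack} of $x$ is $l(x)-e(x)$. Split the lifetime into $N$ equal \emph{blocks}. All but the first and the last are \emph{interior}.

\begin{lemma}\label{lem:lambda}
There is $\lambda=N^i\mu$ with $1\le i\le 2N+1$ such that every block $J$ satisfies one of the following, counting only atoms with $f(x)\in J$:
\begin{enumerate}
\item the atoms with slack in $(\lambda D/N,\,N\lambda D]$ have total work at most $20H$, or
\item the atoms with slack in $(N\lambda D,\,H/2]$ have total work at least $10H$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each block take the largest $j\in\{1,\dots,2N+2\}$, if there is one, such that the atoms with slack in $(N^{j-1}\mu D,N^j\mu D]$ have work at least $10H$. Choose $i$ different from $j$ and $j-1$ for every block. This excludes at most $2N$ values. A block with $j\ge i+2$ satisfies (2), and every other block satisfies (1). \qed
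\end{proof}

Fix such a $\lambda$ for the dag-job. The \emph{window} of $x$ is $[a(x),b(x)]$, where
\[
a(x)=\min\{e(x),(1-\lambda)f(x)\},\qquad b(x)=\max\{l(x),(1-\lambda)f(x)+\lambda D\}.
\]
It lies in the lifetime and contains $[e(x),l(x)]$. Its length is at least $\lambda D$, and at most the slack plus $\lambda D$. An atom is a \emph{core} atom if this length is exactly $\lambda D$. If $f(x)$ lies in an interior block and $x$ has slack at most $\lambda D/N$, then $x$ is a core atom.

The core atoms with the same value of $f$ form a \emph{slice}. They have the same window, and we always process them together at a common speed. A \emph{unit} is a slice or a single non-core atom. Its \emph{width} $w\in[1/m,1]$ is its number of atoms divided by $m$, so at speed $\pi$ it uses capacity $w\pi$. Units inherit the precedence arcs, and we add an arc from each slice to the next. Along every arc, both $a$ and $b$ increase by at least $(1-\lambda)\omega$.

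We now return to absolute time, and write $|u|=b(u)-a(u)$. A unit is \emph{near} if $|u|\le C\lambda D$, and \emph{lax} if $|u|\ge\xi D$. No unit is both. A near unit that is not a slice is a \emph{fringe} unit. Since $O$ processes each atom inside its window,
\begin{equation}\label{eq:int}
\text{the units with windows inside an interval $I$ have total work at most $|I|$.}
\end{equation}

\paragraph{The scheduler.}
A unit $u$ is \emph{released} at time $a(u)$. It is \emph{ready} if it is released and unfinished and its predecessors are finished. Its \emph{speed limit} is $1$ until time $a(u)+\omega$, and $s$ afterwards.

Each ready unit has a \emph{regular request} with key $b(u)$. At every moment the requests are served in order of increasing key, with ties broken by a fixed rule. To serve a request, we raise the speed of its unit until the speed limit is reached or the capacity is used up. While the speed of a slice is being raised, the ready fringe units of the same dag-job \emph{ride} with it. Together they receive $\nu$ times the capacity given to the slice, or as much of this as their speed limits permit.

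We use two variants.
\begin{itemize}
\item With the \emph{gap rule}, the request of a lax unit is served only while the total capacity assigned is below $s-\eta$.
\item With \emph{promotions}, certain near units have a second request when they are ready. Riding applies to these requests too.
\end{itemize}
In both variants the speeds are piecewise constant, and the next change is known in advance, up to the next integer time. McNaughton's rule therefore turns them online into a preemptive schedule on $m$ processors of speed $s$.

The \emph{checkpoint} of $u$ is $b(u)-|u|/4$. We will show that every unit finishes by its checkpoint, so that all deadlines are met. Suppose not, and let $T$ be the first checkpoint that is missed. From now on we look only at the schedule up to time $T$. In it, units run only inside their windows, and
\begin{equation}\label{eq:check}
|u|\le4(b(u)-t)\qquad\text{whenever $u$ is unfinished at time $t$.}
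\end{equation}

\paragraph{Stray work.}
Work is \emph{extra} if it is assigned to a rider or through a promotion. Only near units receive extra work. Let $I$ be an interval and $h>0$. Extra work is \emph{$(I,h)$-stray} if it is assigned at a time $t\in I$, through a request with key at most $t+h$, to a unit whose window is not inside $I$. The scheduler is \emph{admissible} if for every dag-job, every interval $I$ in its lifetime and every $h\ge\lambda D$, the $(I,h)$-stray work is at most $0.6\eps h$.

\begin{lemma}\label{lem:riders}
The $(I,h)$-stray work of riders on regular requests is at most $0.16\eps h$. In particular, a scheduler without promotions is admissible.
\end{lemma}
\begin{proof}
By \eqref{eq:check} the slice has a window of length at most $4h$, so its riders have windows of length at most $4Ch$. Their stray work is thus done in $I$ within $4Ch$ of an endpoint, at rate at most $2\nu$. This gives $16C\nu h=0.16\eps h$. \qed
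\end{proof}

\paragraph{Paths.}
Let $x$ be ready at time $t$. Starting from $x$, go back from a unit $u$ to its last-finishing predecessor, for as long as that predecessor finishes after $a(u)+\omega$. This gives a \emph{path} $x_0,\dots,x_k=x$. Put $t_0=a(x_0)$ and $t_{k+1}=t$, and for $1\le j\le k$ let $t_j$ be the completion time of $x_{j-1}$. The path \emph{lasts} for time $t-t_0$, and $x_j$ is \emph{current} during $[t_j,t_{j+1})$. After time $t_0+\omega$, the current unit is always ready and has speed limit $s$.

Let $\pi$ be the speed of the current unit, and put $\prog(I)=\int_I\pi$. Let $\kappa$ be the capacity assigned up to and including the regular request of the current unit. After that request, either the unit has speed $s$ and $\kappa\ge s/m$, or no more capacity is available to it. So after time $t_0+\omega$,
\begin{equation}\label{eq:point}
\kappa+\alpha\pi\ge s,
\end{equation}
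with $s-\eta$ in place of $s$ if the gap rule applies to the current unit.

\begin{lemma}\label{lem:path}
Let the scheduler be admissible, let $I\subseteq[t_0,t]$ be an interval, and suppose that all units current in $I$ have $|u|\le h$. Then during $I$ the scheduler does work at least $s|I|-\alpha\,\prog(I)-\eps h$ on units whose $b$-value is at most that of the current unit or whose window is inside $I$.
\end{lemma}
\begin{proof}
Integrate \eqref{eq:point}. All work counted in $\kappa$ is of the stated kind or is $(I,h)$-stray. Stray work costs at most $0.6\eps h$, and the first $\omega$ time units cost at most $2\omega\le0.02\eps h$. The gap rule matters only if $h\ge\xi D$, and then it costs at most $\eta D\le0.25\eps h$. \qed
\end{proof}

Call a path \emph{bad} if all its units are near and it lasts for more than $D/C$. The next lemma shows that delays shrink as they pass from one dag-job to another, so that only bad paths matter.

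\begin{lemma}\label{lem:main}
If an admissible scheduler misses a checkpoint, then there is a bad path that ends by time $T$.
\end{lemma}
\begin{proof}
Suppose there is none. For a set $S$ of units, let $B_S(t)$ be the work done on $S$ by $O$ up to time $t$, minus the work done on $S$ by the scheduler. Write $B_\theta$ when $S=\{u:b(u)\le\theta\}$. Let $L_\theta(t)$ be the maximum of $t-a(u)$ over the released unfinished units with $b(u)\le\theta$, or $0$ if there are none. Then $B_\theta(t)\le L_\theta(t)$, because $O$ has not worked on these units before time $t-L_\theta(t)$. With $\varphi=1/100$, we claim that
\begin{equation}\label{eq:inv}
\alpha L_\theta(t)+B_\theta(t)\le\varphi\,\bigl(\theta-t+L_\theta(t)\bigr)\qquad\text{for }t\le\min(T,\theta).
\end{equation}
Since $\alpha\ge1/2$ and $B_\theta\le L_\theta$, inequality \eqref{eq:inv} implies
\begin{equation}\label{eq:back}
B_\theta(t)\le0.68\,\varphi\,(\theta-t).
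\end{equation}

The claim gives a contradiction. Let $u$ miss its checkpoint at $T$, and let $\theta=b(u)$. Then $L_\theta(T)\ge3(\theta-T)$. Also $B_\theta(T)\ge-(\theta-T)$, because $O$ finishes all units with $b$-value at most $\theta$ by time $\theta$. Together these violate \eqref{eq:inv}.

The claim is clear if $L_\theta(t)=0$. Otherwise we derive it from the claim at an earlier release time of a unit, so that it follows by induction. Let $x$ attain $L_\theta(t)$. It is ready, since its predecessors have smaller $a$ and $b$. Take its path, and put
\[
q=(1-\lambda)\omega,\quad\theta_j=\theta-(k-j)q,\quad h=\theta_0-t_0,\quad g=a(x)-t_0-kq\ge0 .
\]
The window of $x_j$ lies in $[t_0+jq,\theta_j]$, so $|x_j|\le h$. Moreover,
\begin{equation}\label{eq:short}
\lambda(t-t_0)\le h/C .
\end{equation}
If $h\ge C\lambda D$, this holds because $t-t_0\le D$. Otherwise all $x_j$ are near, so $t-t_0\le D/C$, while $h\ge\lambda D$.

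Call a unit \emph{old} if it is released before $t_0$, and \emph{new} otherwise. Let $i\le k$ be the largest index such that some old unit with $b(u)\le\theta_i$ is unfinished at $t_i$, and let $i=0$ if there is no such index. Let $S$ consist of all units with $b(u)\le\theta_i$ and the new units with $b(u)\le\theta$. By the choice of $i$, the work counted by Lemma~\ref{lem:path} along our path is done on $S$, and $B_\theta(t)\le B_S(t)$. Also $B_S(t_0)=B_{\theta_i}(t_0)$. Put $y=\theta_i-t_0=h+iq$. We show that
\begin{equation}\label{eq:BS}
B_S(t)\le0.765\,\varphi h+(1-s)(t-t_0)+\alpha(k+1)\omega+\eps h .
\end{equation}

First assume $iq\le h/8$. Then $B_S(t_0)\le0.68\varphi y\le0.765\varphi h$ by \eqref{eq:back}, and Lemma~\ref{lem:path} on $[t_0,t]$ gives \eqref{eq:BS}.

Now assume $iq>h/8$, so that $i\ge1$ and $y<9iq$. Among the units with $b(u)\le\theta_i$ that are unfinished at $t_i$, take one with the earliest release. It is old and ready at $t_i$, and its path starts before $t_0$. Put $L=L_{\theta_i}(t_0)$. By \eqref{eq:check}, $L\le3y$. The units of this second path that are current in $[t_0,t_i]$ are released in $[t_0-L,t_0)$ and have $b$-values at most $\theta_i$. Hence their windows have length at most $4y$. Their total length is at most $L/(1-\lambda')+\omega'\le L+\eps y$, where $\lambda'$ and $\omega'$ belong to their dag-job. Lemma~\ref{lem:path} for the second path and \eqref{eq:inv} at $t_0$ give
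\[
B_S(t_i)-(1-s)(t_i-t_0)\le B_{\theta_i}(t_0)+\alpha L+5\eps y\le(4\varphi+5\eps)y\le\alpha i\omega .
\]
Lemma~\ref{lem:path} for the first path on $[t_i,t]$, where its progress is at most $(k+1-i)\omega$, now gives \eqref{eq:BS}.

Add $\alpha L_\theta(t)=\alpha(t-t_0-kq-g)$ to \eqref{eq:BS}. Using $\delta\le\lambda$, $k\omega\le2(t-t_0)$, $\omega\le\eps h$ and \eqref{eq:short}, we obtain
\[
\alpha L_\theta(t)+B_\theta(t)\le0.765\,\varphi h+3\lambda(t-t_0)+2\eps h-\alpha g\le\varphi(h-g).
\]
Since $h-g=\theta-t+L_\theta(t)$, this is \eqref{eq:inv}. \qed
\end{proof}

\paragraph{The structure of a bad path.}
Fix a bad path. From now on $D,\mu,\lambda,H$ refer to its dag-job, and $h=C\lambda D$. The path lasts throughout three consecutive blocks. Let $J$ be the middle one. It is interior, and \eqref{eq:point} holds throughout $J$.

The units current in an interval $I\subseteq J$ are released in an interval of length $|I|+h$, at least $(1-\lambda)\omega$ apart. Since $\lambda|I|\le h/C$, it follows that
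\begin{equation}\label{eq:prog}
\prog(I)\le|I|+2h .
\end{equation}
Let $z$ be the rate of the work that is counted in $\kappa$ or is done on units with $|u|\le H$. Define the \emph{surplus} as $\sigma=z+\alpha\pi-s$. By \eqref{eq:point}, $\sigma\ge z-\kappa\ge0$ on $J$.

\begin{lemma}\label{lem:light}
For an admissible scheduler the following hold.
\begin{enumerate}
\item $\int_J\sigma\le3H$.
\item The work done in $J$ on units of this dag-job with $|u|\le4h$, other than the current unit, is at most $30H/\nu$.
\item If $\alpha=1$, the near units of this dag-job whose windows meet $J$ have total work at most $31H/\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{eq:check}, all work counted in $z$ is $(J,h)$-stray or has its window within distance $H$ of $J$. So $\int_Jz\le|J|+2H+\eps h$ by \eqref{eq:int}. With \eqref{eq:prog}, $\int_J\sigma\le2H+\eps h+2h+\delta|J|\le3H$.

(2) By \eqref{eq:int}, the units with $|u|\le H$ whose windows contain an endpoint of $J$ have work at most $4H$. Suppose that $J$ satisfies case (2) of Lemma~\ref{lem:lambda}. The atoms in question have $4h<|u|\le H$, and at least $6H$ of their work is done in $J$. They receive no extra work, and by \eqref{eq:check} their requests come after that of the current unit. So their work is counted in $z-\kappa$, which contradicts (1).

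Hence $J$ satisfies case (1) of Lemma~\ref{lem:lambda}. The work done in $J$ on non-core atoms of this dag-job with $|u|\le4h$ is therefore at most $24H$.

At most one slice of the dag-job is ready at a time. So if a slice that is not current runs, at work rate $z_0$ say, then the current unit is a fringe unit. Either the riders receive rate $\nu z_0$, or they all reach their speed limits. In the latter case $\pi=s$ and $z\ge z_0+s/m$, so $\sigma\ge z_0$. The work on such slices is thus at most $24H/\nu+3H$, and (2) follows.

(3) Let $w$ be the width of the current unit. Either $\pi=s$ and $z\ge ws$, or $z=s$. For $\alpha=1$, both cases give $\sigma\ge w\pi$. So the work done in $J$ on the current unit is at most $3H$. Add to this the bound in (2), and $4H$ for the windows that contain an endpoint of $J$. \qed
\end{proof}

\section{A speedup bound for arbitrary collections}\label{sec:gap}

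In this section we use the gap rule and no promotions. A path can then be shut out only by a unit that is not lax. Such a unit belongs to a dag-job with a long chain, and that chain uses a processor at times when the path is not shut out. This produces surplus.

\begin{theorem}\label{thm:coll}
There is an absolute constant $c_1>0$ such that, for every $m\ge2$, an online scheduler meets all deadlines of every feasible collection on $m$ processors of speed $2-(1+c_1)/m$.
\end{theorem}
\begin{proof}
Take $\alpha=1-1/m$, and $\mu=\delta=c_1/m$ for all dag-jobs. The scheduler is admissible by Lemma~\ref{lem:riders}. If it misses a checkpoint, take a bad path and its block $J$. Note that $H=N\Gamma c_1|J|/m$.

At a time $t\in J$, consider the request that first takes the assigned capacity above $s-\eta/2$. If it exists and precedes the request of the current unit, call its unit the \emph{pivot}. A pivot is not lax, and it has $|u|\le4h$ by \eqref{eq:check}. Call $t$ \emph{foreign} if there is a pivot and it belongs to another dag-job. Every other time in $J$ is of one of three kinds.
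\begin{itemize}
\item The pivot belongs to our dag-job. It reaches its speed limit or exhausts the capacity, so it does work at rate at least $\eta/(4m)$. By Lemma~\ref{lem:light}(2), these times have measure at most $120mH/(\nu\eta)$.
\item There is no pivot and $\pi<s$. Then $z=s$ and $\pi\ge\eta/4$, so $\sigma\ge\eta/8$. These times have measure at most $24H/\eta$.
\item There is no pivot and $\pi=s$. By \eqref{eq:prog}, these times have measure at most $0.7|J|$.
\end{itemize}
For small $c_1$, the first two measures are at most $10^{-4}|J|$ each. Hence the foreign times at distance at least $H$ from both ends of $J$ have measure at least $|J|/4$.

For a foreign time $t$, let $p(t)$ be the window length of its pivot. Since the pivot is not lax, the lifetime of its dag-job contains an interval $Q(t)\ni t$ of length $p(t)/\xi$. Call $Q(t)$ \emph{good} if it lies in $J$ and all foreign $t'\in Q(t)$ have $p(t')<2p(t)$.

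Start at a foreign time at distance at least $H$ from the ends of $J$. Move from $t$ to a foreign $t'\in Q(t)$ with $p(t')\ge2p(t)$ for as long as possible. The lengths at least double and are at most $4h/\xi$, so their sum is at most $8h/\xi\le H$. We therefore stay in $J$ and stop at a good interval $Q$. Its concentric triple $3Q$ contains the starting time. By the Vitali covering lemma applied to these triples, there are disjoint good intervals of total length at least $|J|/60$.

Let $Q=Q(t^*)$ be good, and put $p=p(t^*)=\xi|Q|$. At a foreign time in $Q$, the requests up to that of the pivot assign capacity at least $1.49$. By \eqref{eq:check}, they assign it to units with $|u|\le8Cp$. So by \eqref{eq:int} the foreign times in $Q$ have measure at most $(|Q|+16Cp)/1.49\le0.7|Q|$.

Let $D',\lambda',\omega'$ belong to the dag-job of the pivot at $t^*$. We have $\lambda'D'\le p$, and some atom of this dag-job has slack at most $p$. So a longest chain of it has length at least $D'-p$, and the atoms $x$ of that chain have slack at most $p$ and $|x|\le2p$. Their intervals $[a(x),a(x)+(1-\lambda')\omega')$ are disjoint, and so cover all but $2p$ of the lifetime. At a time $t$ in such an interval, $x$ is released, and it is unfinished because of its speed limit. Hence this dag-job has a ready unit $u'$ with $b(u')\le t+2p$.

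It follows that the times in $J$ that have such a unit $u'$ and no pivot have measure at least $0.29|J|/60-10^{-4}|J|\ge|J|/250$. Consider such a time. If $\pi<s$, then $\sigma\ge\eta/8$ as above. Suppose that $\pi=s$. All work assigned up to the request of $u'$ goes to units with $|u|\le8Cp\le H$, so it is counted in $z$. Either $u'$ reaches its speed limit and $z\ge(s+1)/m$, or $z\ge s-\eta$. In both cases $\sigma\ge1/m$.

Thus $\int_J\sigma\ge\eta|J|/(2000m)$. For a small enough absolute constant $c_1$ this exceeds $3H$, which contradicts Lemma~\ref{lem:light}(1). \qed
\end{proof}

\section{A speedup bound below 2 for task systems}\label{sec:spor}

We now take $\alpha=1$, so that $s=2-\delta$, and use promotions in place of the gap rule. By Lemma~\ref{lem:light}(3), the near units around a bad path carry little work, so they are cheap to promote. How we promote them depends on how much of the platform the tasks with shorter deadlines can occupy in the long run.

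Fix a feasible task system. Its total utilization is at most $1$. We use the absolute constants
\[
K_1=\frac{31\Gamma}\nu,\quad K_2=400N,\quad K_3=1000N\Gamma,\quad K_4=\Bigl\lceil\frac{48K_1K_2}\eps\Bigr\rceil,
\]
\[
r'=\frac1{K_3K_4},\quad r=\frac{r'}{200N},\quad K_5=\frac{100N}r,\quad K_6=\frac{20\Gamma}r,
\]
\[
K_7=\frac{10^5N^2K_1K_5K_6^2}{\eps r},\quad K=4K_4+400K_7 .
\]
Finally, $\delta$ is a sufficiently small absolute constant such that $R=1/(K_3\delta)$ is an integer. The constants hidden in $O(\cdot)$ are absolute and do not depend on $\delta$.

Let $D^*$ be the least value such that the tasks with $D_i\le D^*$ have total utilization $U\ge1-r$. These tasks form the \emph{bulk}. If there is no such value, put $D^*=\infty$. In both cases, the tasks with $D_i<D^*$ have total utilization below $1-r$.

\begin{lemma}\label{lem:demand}
The following hold for every generated collection and every interval $I$.
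\begin{enumerate}
\item For a set of tasks with total utilization $U'$ and relative deadlines at most $d$, the dag-jobs whose lifetimes meet $I$ have work at most $U'|I|+2d$.
\item If $D^*<\infty$, the units of non-bulk tasks with windows inside $I$ have work at most $(1-U)|I|+2D^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Task $i$ has at most $(|I|+d)/T_i+1$ such dag-jobs. Taking one dag-job from each task gives work at most $d$, because they can be released together.

(2) We may assume that $I$ contains no negative times. Replace the bulk releases by periodic ones that start at the first integer not before the start of $I$. The new collection is feasible, and its bulk dag-jobs with lifetimes in $I$ have work at least $U(|I|-2D^*)$. Now apply \eqref{eq:int}. \qed
\end{proof}

Put $E=100D^*$. A dag-job is \emph{short} if $D<KE$, \emph{medium} if $KE\le D<E/\delta$, and \emph{long} otherwise. Short dag-jobs have base value $\mu=K\delta$, and the others have $\mu=\delta$. For a dag-job of density $\rho$, put $\bar\rho=\min(\rho,K_1\mu)$. By Lemma~\ref{lem:light}(3), for the dag-job of a bad path,
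\begin{equation}\label{eq:light}
\text{the near units whose windows meet $J$ have work at most $N\bar\rho|J|$.}
\end{equation}

Each of the two rules below divides time into \emph{epochs}, and gives each dag-job a set of near units, its \emph{frontier}, in each epoch. At the start of an epoch the dag-jobs are examined one by one. If a dag-job is promoted, the units in its frontier have a second request during that epoch. The work of a frontier is the total work of its units.

\paragraph{The rule for long dag-jobs.}
Epochs have length $E$ and are grouped into \emph{rounds} of $R$ epochs. Put $\zeta=2K_1K_2\delta$. In the epoch that starts at $t$, the frontier consists of the unfinished near units $u$ with $a(u)<t+E$ such that every chain of unfinished units ending in $u$ has at most $3E/\omega$ units. It is \emph{light} if its work is at most $K_2\bar\rho E$, which is at most $\zeta E/2$.

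At the start of a round, consider the long dag-jobs whose lifetimes contain that moment. One of them is \emph{admitted} for the round if those with relative deadline at most its own have total density at most $r'$. The admitted dag-jobs thus have total density at most $r'$. An admitted dag-job is promoted in an epoch if
\begin{itemize}
\item it has not yet been promoted in this round,
\item its frontier is light, and
\item the frontiers promoted so far by this rule, in this epoch and the previous $K_4-1$ epochs, have work at most $\zeta E/2$.
\end{itemize}
The second requests have key $-\infty$. Together with their riders, they may use capacity at most $20\zeta$. In any $K_4$ consecutive epochs the promoted frontiers have work at most $\zeta E$, so these requests assign work at most $2\zeta E$.

\paragraph{The rule for short and medium dag-jobs.}
A \emph{class} $\gamma$ consists of those of these dag-jobs that have the same $\mu$ and satisfy $X\le D<2X$, where $X$ is a power of two. Its epochs have length $E_\gamma=K_6\mu X$. At time $t$ its second requests have key $t+h_\gamma$, where $h_\gamma=K_7\mu^2X$.

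The frontier consists of the near units whose windows meet the epoch. These windows are shorter than $E_\gamma$. The frontier is \emph{light} if its work is at most $K_5\bar\rho E_\gamma$, which is at most $\eps h_\gamma/400$. An epoch is \emph{calm} if the requests with key at most $t+h_\gamma$ assign work at most $(1-r/4)E_\gamma$ during it. This is known when the epoch ends. A dag-job is promoted in an epoch that lies inside one of its blocks if
\begin{itemize}
\item it has not yet been promoted in a calm epoch of this block,
\item its frontier is light, and
\item the frontiers of its class promoted so far in this epoch have work at most $\eps h_\gamma/400$.
\end{itemize}
Including riders, the second requests of class $\gamma$ assign work at most $\eps h_\gamma/100$ per epoch.

\begin{lemma}\label{lem:adm}
The scheduler with these two rules is admissible.
\end{lemma}
\begin{proof}
Fix a dag-job, an interval $I$ in its lifetime, and any $h\ge\lambda D\ge\mu D$.

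If the dag-job is short, the first rule assigns work at most $20\zeta D\le\eps K\delta D/4$ during $I$. Otherwise $D\ge K_4E$, and the first rule assigns at most $(D/(K_4E)+2)\,2\zeta E\le6\zeta D/K_4\le\eps\delta D/4$. Both bounds are at most $0.25\eps h$.

A class $\gamma$ causes stray work only if $h_\gamma\le h$, and only at times in $I$ within $E_\gamma$ of an endpoint. These times lie in at most four epochs. The values $h_\gamma\le h$ form two geometric sequences, with total at most $4h$. So the second rule contributes at most $0.16\eps h$. Lemma~\ref{lem:riders} adds $0.16\eps h$, and the total is below $0.6\eps h$. \qed
\end{proof}

\begin{lemma}\label{lem:long}
A long dag-job has no bad path.
\end{lemma}
\begin{proof}
Suppose it has one, with $J$ and $h$ as in Section~\ref{sec:basic}. Let $n$ be the number of epochs inside $J$. The block is at least $1000\Gamma$ rounds long, so $nE\ge0.99|J|$. We first show that the dag-job is promoted often.

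Call an epoch \emph{open} if the requests with key at most $t+h$ leave some capacity unused for a total time of at least $E/10$. By \eqref{eq:int}, \eqref{eq:check} and admissibility, these requests assign work at most $|J|+8h+\eps h\le1.01|J|$ in $J$. In an epoch that is not open they assign at least $1.79E$. So at least $0.43n$ epochs are open.

Suppose that $u$ is in the frontier in some epoch. At all times $t$ after that epoch, $u$ and its ancestors are released and have $b$-values at most $t+h$. Each later open epoch therefore finishes $u$, or shortens the longest remaining chain ending in $u$ by at least $E/10$. So $u$ is in the frontier in at most $31$ open epochs. By \eqref{eq:light}, at most $31N|J|/(K_2E)\le0.08n$ open epochs have a frontier that is not light. Hence the frontier is light in at least $0.35n$ epochs.

A long dag-job with relative deadline $D'$ has at most $2D'/(RE)$ round starts in its lifetime. By Lemma~\ref{lem:demand}(2), those with $D'\le D$ whose lifetimes meet $J$ have work at most $3rD+2D^*\le4rD$. Their densities, summed over the round starts in $J$, thus total at most $8rD/(RE)$. So our dag-job is refused admission at no more than $8rD/(REr')=0.04|J|/(RE)$ of these starts. It is not admitted in at most $0.05n$ epochs.

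The frontiers promoted in one round have work at most $K_2r'E$. At most $1.1n/R$ rounds meet $J$ or the $K_4$ epochs before it, and each frontier enters the third condition of the rule in $K_4$ epochs. So that condition fails in at most
\[
\frac{K_4\,(1.1n/R)\,K_2r'E}{\zeta E/2}=\frac{1.1n}{K_1}\le0.05n
\]
epochs.

This leaves at least $0.25n$ epochs, and the dag-job is promoted in every round that contains one of them. So it is promoted in $k\ge n/(5R)$ epochs inside $J$, and $kE\ge100H$.

Consider one of these $k$ epochs. A unit that is current in it is ready at some time in it. Since speeds are at most $2$, every chain ending in that unit had at most $2E/\omega+2$ unfinished units when the epoch began. So the unit is in the frontier. The second requests of the first rule exhaust their capacity $20\zeta$ for time at most $E/10$, and at all other times $\pi=s$. The progress in the epoch is thus at least $0.9sE$.

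The rest of $J$ consists of at most $k+1$ intervals, and there $\pi\ge s-\kappa$ by \eqref{eq:point}. By Lemma~\ref{lem:demand}(1), the bulk contributes at most $U(|J|-kE)+2D^*(k+1)$ to the integral of $\kappa$ over these intervals. By Lemma~\ref{lem:demand}(2), \eqref{eq:check} and admissibility, the other tasks contribute at most $(1-U)(|J|+2H)+2D^*+\eps h$. Summing up,
\begin{align*}
\prog(J)&\ge(s-1)|J|+(U-0.1s)kE-2D^*(k+2)-H\\
&\ge(1-\delta)|J|+0.7kE-H\;>\;|J|+2h .
\end{align*}
This contradicts \eqref{eq:prog}. \qed
\end{proof}

\begin{lemma}\label{lem:short}
A short or medium dag-job has no bad path.
\end{lemma}
\begin{proof}
Suppose it has one. Let $\gamma$ be its class, with parameters $\mu$ and $X$. We first claim that the requests with key at most $t+h_\gamma$ assign work at most $(1-r/2)|J|$ in $J$.

Call a task \emph{small} if its relative deadline $D'$ satisfies $D'<D^*$ and $D'\le4K_7K^2\delta X$. Consider a regular request with key at most $t+h_\gamma$, from a dag-job with parameters $\mu'$ and $D'$. By \eqref{eq:check}, $\mu'D'\le4K_7\mu^2X$, so $D'\le4K_7K^2\delta X$. If our dag-job is short, then $X<100KD^*$, so $D'<D^*$ for small $\delta$. If it is medium, then $\mu'D'<4K_7\delta E\le K\delta E/100$. This forces the other dag-job to be short, so $\mu'=K\delta$ and again $D'<D^*$. Thus all these regular requests belong to small tasks, and so do their riders. By Lemma~\ref{lem:demand}(1), all work on small tasks in $J$ is at most $(1-r+O(\delta))|J|$.

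The second requests of long dag-jobs add $O(\delta)|J|$. Any remaining second request with key at most $t+h_\gamma$ has $D'<2K^2X$. If its task is not small, then also $D'\ge\min(D^*,\delta X)\ge\delta X/100$. Such requests come from $O(\log(1/\delta))$ classes $\gamma'$, each of which assigns work at most $(|J|/E_{\gamma'}+2)\,\eps h_{\gamma'}/100=O(\delta)|J|$. For small $\delta$ the claim follows.

Put $n=|J|/E_\gamma\ge1/(NK_6\mu)$. By the claim, at most $(1-r/4)n$ of the epochs inside $J$ are not calm. For small $\delta$, at least $0.24rn$ of them are calm.

Each near unit is in the frontier in at most two epochs. By \eqref{eq:light}, the frontier is not light in at most $2Nn/K_5=0.02rn$ epochs.

The dag-jobs of class $\gamma$ whose lifetimes meet $J$ lie in an interval of length $5X$, so their densities sum to at most $5$. Each is promoted in at most $N$ calm epochs. The frontiers of class $\gamma$ promoted in calm epochs inside $J$ therefore have work at most $5NK_5E_\gamma$. So the third condition of the rule fails in at most
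\[
\frac{5NK_5E_\gamma}{\eps h_\gamma/400}=\frac{2000NK_5K_6}{\eps K_7\mu}\le0.02rn
\]
calm epochs.

Hence some calm epoch inside $J$ satisfies the second and third conditions. The dag-job is promoted in it, or in an earlier calm epoch of $J$. Let $I$ be the calm epoch of this promotion. Throughout $I$ the current unit is in the frontier, so it has speed $s$ unless the requests with key at most $t+h_\gamma$ use the whole capacity. Therefore
\[
\prog(I)\ge sE_\gamma-(1-r/4)E_\gamma\ge|I|+rE_\gamma/5\ge|I|+2H .
\]
This contradicts \eqref{eq:prog}. \qed
\end{proof}

The lemmas above yield a speedup bound that is below $2$ and does not depend on $m$.

\begin{theorem}\label{thm:spor}
There is an absolute constant $\delta>0$ such that, for every $m\ge2$, every sporadic DAG task system that is feasible on $m$ unit-speed processors has an online scheduler that meets all deadlines on $m$ processors of speed $2-\delta$.
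\end{theorem}
\begin{proof}
The scheduler is admissible by Lemma~\ref{lem:adm}. If it missed a checkpoint, Lemma~\ref{lem:main} would give a bad path, which Lemmas~\ref{lem:long} and~\ref{lem:short} exclude. \qed
\end{proof}

Together with Theorem~\ref{thm:coll}, this improves on the EDF bound by a constant for every $m\ge2$.

\begin{corollary}\label{cor:main}
There is an absolute constant $c>0$ such that, for every $m\ge2$, every sporadic DAG task system that is feasible on $m$ unit-speed processors has an online scheduler that meets all deadlines on $m$ processors of speed $2-1/m-c$.
\end{corollary}
\begin{proof}
Take $c_1\le1$ from Theorem~\ref{thm:coll} and $\delta$ from Theorem~\ref{thm:spor}, and put $c=c_1\delta/2$. If $m\ge2/\delta$, then $2-\delta\le2-1/m-c$, and Theorem~\ref{thm:spor} applies. If $m<2/\delta$, then $c_1/m>c$, and Theorem~\ref{thm:coll} applies. \qed
\end{proof}

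The restriction to $m\ge2$ is necessary, since for $m=1$ the bound $2-1/m$ equals $1$.

\end{document}
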